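\documentclass{article}
\usepackage{a4wide}
\usepackage[centertags]{amsmath}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\F}{{\mathcal F}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Kalai's squeezed 3-spheres are sewn from a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2001, {\sc Pfeifle} \cite{Pfeifle02} proved {\sc Kalai}'s conjecture
that every squeezed $3$-sphere is the boundary complex of a simplicial
$4$-polytope. We give a half-page induction that proves this theorem
without cyclic polytopes and without leaving $\R^4$. It starts from a
simplex and places each new vertex either beyond a single facet, or
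beyond all but one of the facets around an edge.

It also shows that every squeezed $4$-ball is a regular triangulation,
and even a placing triangulation, of a $4$-polytope.
\end{abstract}

\section{Introduction}

A simplicial sphere is \emph{polytopal} if it is isomorphic to the
boundary complex of a convex polytope. The subject of this note is a
family of $3$-spheres that are known to be polytopal, and its purpose is
to give an elementary reason for this.

The family comes from the work of {\sc Billera} and {\sc Lee}
\cite{BL81} on the $g$-theorem. They obtained simplicial $d$-polytopes
with all possible face numbers from certain balls in the boundary of a
cyclic $(d+1)$-polytope. In 1988, {\sc Kalai} \cite{Kalai88} introduced
a much larger class of such balls, the {\bf squeezed balls}, whose
boundaries are the {\bf squeezed spheres}. For fixed $d$, the logarithm
of the number of squeezed $(d-1)$-spheres on $n$ vertices is
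$\Omega(n^{\lfloor(d-1)/2\rfloor})$. For simplicial $d$-polytopes the
corresponding logarithm is only $O(n\log n)$, by {\sc Goodman} and
{\sc Pollack} \cite{GP86}. So few squeezed spheres are polytopal once
$d\ge5$. For $d=4$, {\sc Kalai} conjectured that all of them are, and
{\sc Pfeifle} \cite{Pfeifle02} proved it. {\sc Murai} \cite{Murai07}
later used this theorem to characterize, in characteristic zero, the
generic initial ideals of simplicial polytopes of dimension at most~$5$.

{\sc Pfeifle}'s proof, the only one we know of, follows the plan of
{\sc Billera} and {\sc Lee}. The ball is given by an order ideal. He
interleaves the maximal elements of this ideal with the minimal elements
of its complement, and then solves four successive systems of
inequalities. The solution is a cyclic $5$-polytope together with a
point from which exactly the given ball is visible, and the desired
$4$-polytope appears as a vertex figure.

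We instead delete one vertex from the ball, realize the rest by
induction, and put the vertex back. The only result that we use without
proof is the textbook beneath-beyond theorem, which also underlies the
last step of the earlier proof.

The tools for this are old. Our two ways of placing a vertex are special
cases of {\sc Shemer}'s \emph{sewing} \cite[Lemma~4.4]{Shemer82}, a
relative of {\sc Barnette}'s facet splitting \cite{Barnette81}; see
\cite{LeeMenzel10,Padrol13} for later developments. Our rule for
deleting a vertex is modeled on the fact that a threshold graph has an
isolated or a dominating vertex ({\sc Chv\'atal} and {\sc Hammer}
\cite{CH77}). Recursive decompositions of squeezed balls and spheres
have been used for other purposes by {\sc Murai} \cite{Murai10} and by
{\sc Novik} and {\sc Zheng} \cite{NZ24}. What we add is the observation
that for $d=4$, each deletion can be undone by sewing, in \emph{any}
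realization of the smaller sphere.

\medskip
Section~\ref{sec.facts} describes how to add a vertex to a polytope.
Section~\ref{sec.real} recalls the definition of squeezed $3$-spheres
and proves that they are polytopal (Theorem~\ref{thm.main}).

\section{Some facts on adding a vertex}\label{sec.facts}

Let $P\subset\R^4$ be a simplicial $4$-polytope with labeled vertices.
We identify its proper faces with their sets of labels. For each facet
$G$, fix an affine function $h_G$ that vanishes on $G$ and is negative
on the rest of $P$. A point $x$ is {\bf beyond} $G$ if $h_G(x)>0$, and
{\bf beneath} $G$ if $h_G(x)<0$. It is {\bf exactly beyond} a nonempty
set $\V$ of facets if it is beyond those in $\V$ and beneath all others.

In this situation the {\bf beneath-beyond theorem}
\cite[Theorem~5.2.1]{Gruenbaum} says that $\conv(P\cup\{x\})$ is
simplicial, and that its facets are
\begin{enumerate}
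\item[(i)] the facets of $P$ that are not in $\V$, and
\item[(ii)] the sets $R\cup\{x\}$, where $R$ is a $2$-face of $P$ that
  lies in exactly one member of $\V$.
\end{enumerate}

Let $J$ be a finite family of $5$-sets of labels. We say that $P$
{\bf realizes} $J$ if the facets of $P$ are precisely the $4$-sets that
lie in exactly one member of $J$. Write
$x*\V=\{G\cup\{x\}:G\in\V\}$.

\begin{obs}\label{obs.add}
Suppose that $P$ realizes $J$, and that $x$ is a point exactly beyond
$\V$ whose label does not occur in $J$. Then $\conv(P\cup\{x\})$
realizes $J\cup(x*\V)$.
\end{obs}

\begin{proof}
For each $4$-set, count the members of the family that contain it.
Adding $x*\V$ to $J$ raises this count from $1$ to $2$ for the sets in
$\V$, and does not change it for any other $4$-set without $x$. For a
$4$-set $R\cup\{x\}$, the new count is the number of members of $\V$
that contain $R$. So the sets with count $1$ are those in (i) and (ii).
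\end{proof}

We need two kinds of new points. The second arises from the first by
passing through the midpoint of an edge to the other side.

\begin{lem}\label{lem.sew}
Let $F$ be a facet of $P$, and let $E$ be an edge of $F$.
\begin{enumerate}
\item[\rm(a)] Some point $q$ is exactly beyond $\{F\}$.
\item[\rm(b)] Some point $p$ is exactly beyond the set of all facets
  $G\ne F$ that contain $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The barycenter of $F$ is beneath all other facets. Move it slightly
in the direction of the outer normal of $F$.

(b) Let $m$ be the midpoint of $E$, and put $p=m+\e(m-q)$ with $\e>0$.
If a facet $G$ does not contain $E$, then $h_G(m)<0$, so $h_G(p)<0$ for
small $\e$. If $G$ contains $E$, then $h_G(m)=0$, so
$h_G(p)=-\e\,h_G(q)$. This is negative for $G=F$ and positive for
$G\ne F$.
\end{proof}

\section{Sewing Kalai's 3-spheres}\label{sec.real}

\subsection{Kalai's definition}

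For $n\ge4$, let $\F_4(n)$ consist of the $5$-sets
\[
  (i,j):=\{0,\,i,\,i+1,\,j,\,j+1\},
  \qquad i\ge1,\quad i+2\le j\le n-1,
\]
partially ordered by $(i,j)\preceq(k,\ell)$ if $i\le k$ and $j\le\ell$.
A nonempty order ideal $I$ of this poset is the set of facets of a
{\bf squeezed $4$-ball} $B(I)$. The {\bf squeezed $3$-sphere} $S(I)$ is
the boundary of $B(I)$, so its facets are the $4$-sets that lie in
exactly one member of $I$. Thus $P$ realizes $I$ if and only if $S(I)$
is the boundary complex of $P$.

\subsection{How to sew a squeezed 3-sphere}

The plan is to delete either the last vertex $n$ or the vertex $1$. A
single element of the poset, namely $(2,n-1)$, tells us which.

\begin{thm}[{\sc Pfeifle} \cite{Pfeifle02}]\label{thm.main}
For every nonempty order ideal $I\subseteq\F_4(n)$, there is a
simplicial convex $4$-polytope with boundary complex $S(I)$.
\end{thm}

\begin{proof}
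We use induction on $n$. If $n=4$, then $I=\{(1,3)\}$ is realized by a
simplex. Let $n\ge5$. We may assume that the label $n$ occurs in $I$,
since otherwise $I\subseteq\F_4(n-1)$. Then some $(i,n-1)$ is in $I$,
and therefore
\begin{equation}\label{eq.row}
  (1,j)\in I\qquad\text{for all } 3\le j\le n-1.
\end{equation}

\smallskip\noindent
\emph{Case 1: $(2,n-1)\notin I$.} Then $(1,n-1)$ is the only member of
$I$ that contains $n$. The other members form a nonempty ideal $J$ of
$\F_4(n-1)$, so by induction some polytope $P$ realizes $J$. The set
$F=\{0,1,2,n-1\}$ lies in exactly one member of $J$, namely $(1,n-2)$,
so it is a facet of $P$. By Lemma~\ref{lem.sew}(a), we can place a point
labeled $n$ exactly beyond $\{F\}$. By Observation~\ref{obs.add}, the
new convex hull realizes $J\cup\{(1,n-1)\}=I$.

\smallskip\noindent
\emph{Case 2: $(2,n-1)\in I$.} Let $J=\{(i,j)\in I:i\ge2\}$. Lowering
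all nonzero labels by one turns $J$ into a nonempty ideal of
$\F_4(n-1)$, so by induction some polytope $P$ realizes $J$. The members
of $J$ that contain $E=\{0,2\}$ are
\[
  (2,j)=\{0,2,3,j,j+1\},\qquad 4\le j\le n-1.
\]
The $4$-subsets of $(2,j)$ that contain $E$ are $\{0,2,j,j+1\}$,
$\{0,2,3,j\}$ and $\{0,2,3,j+1\}$. As $j$ varies, the sets $\{0,2,3,k\}$
with $4<k<n$ occur twice, and the others occur once. Hence the facets of
$P$ that contain $E$ are $F=\{0,2,3,n\}$ and the members of
\[
  \V=\bigl\{\,\{0,2,j,j+1\}\;:\;3\le j\le n-1\,\bigr\}.
\]
By Lemma~\ref{lem.sew}(b), we can place a point labeled $1$ exactly
beyond $\V$. By Observation~\ref{obs.add}, the new convex hull realizes
$J\cup(1*\V)$, which is $I$ by \eqref{eq.row}.
\end{proof}

\begin{rem}
{\sc Pfeifle} notes that his construction also exhibits $B(I)$ as a
regular triangulation. This is true for any polytope $P$ that realizes
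$I$. Let $v$ be its vertex with label $0$, and consider the pyramid in
$\R^4\times\R$ with base $P\times\{0\}$ and apex $(v,-1)$. It is given
by $y\le0$ and the inequalities $h_G(x)+y\,h_G(v)\le0$, one for each
facet $G$ of $P$. Its lower facets are those with $h_G(v)<0$, that is,
with $0\notin G$, and they project to the simplices $G\cup\{0\}$. Since
the facets of $S(I)$ without $0$ are the sets $f\setminus\{0\}$ for
$f\in I$, these simplices are exactly the members of $I$.
\end{rem}

\begin{rem}
Each step of our proof joins the new vertex to all the facets it sees.
So $B(I)$ is in fact a \emph{placing} triangulation, in an order in
which the nonzero labels used so far always form an interval. For
instance, the running example of \cite{Pfeifle02} is the ideal generated
by $(9,11)$, $(8,12)$, $(5,14)$ and $(2,17)$. It arises from the simplex
$\{0,9,10,11,12\}$ by placing
\[
  8,\ \mathbf{13},\ 7,\ 6,\ 5,\ \mathbf{14},\ \mathbf{15},\
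  4,\ 3,\ 2,\ \mathbf{16},\ \mathbf{17},\ \mathbf{18},\ 1,
\]
where the bold vertices come from Case~1 and the others from Case~2.
\end{rem}

\end{document}
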